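# Optimal Friendly Cut Sparsifiers in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A cut is *α-friendly* if every vertex has at least an $\alpha$-fraction of its neighbors on its own side. Abboud, Krauthgamer, and Trabelsi [SODA 2022] showed that, for constant $\alpha$, a simple graph can be contracted to $O(n\sqrt w\log^4 n)$ edges while preserving all friendly cuts with at most $w$ edges. Their algorithm is Monte Carlo and relies on expander decomposition.

We obtain the optimal size in optimal time. We give a Las Vegas algorithm with expected running time $O(m)$ that outputs a sparsifier with $O(n\sqrt w)$ edges. For general $\alpha$ the size is $O(n\min\{n,w,\sqrt w/\alpha\})$, and we prove a matching lower bound for all $\alpha\le 0.4$. A second algorithm achieves the same size deterministically in $O(m+n\sqrt w\log n)$ time. Neither uses flows or expander decomposition.

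As an application, a Gomory-Hu tree of a simple graph can be constructed deterministically in $O(m)+n^{1.5+o(1)}$ time. This is linear when $m\ge n^{1.5+\varepsilon}$ for a fixed $\varepsilon>0$.

## 1 Introduction

Many cut algorithms begin by shrinking the input graph. The standard tool is the algorithm of Nagamochi and Ibaraki [NI92], which reduces an unweighted graph with $n$ vertices and $m$ edges to $O(nw)$ edges while preserving every cut with at most $w$ edges. It is deterministic, runs in $O(m)$ time, and has optimal output size.

The $O(nw)$ bound is tight because of cuts that isolate one vertex of a clique. Abboud, Krauthgamer, and Trabelsi [AKT22] found that a simple graph can be made much smaller if such lopsided cuts may be lost.

**Definition 1.1 (Friendly Cuts).** A cut is *α-friendly* if every vertex $v$ has at least $\alpha\deg(v)$ neighbors on its own side.

**Definition 1.2 (Friendly Cut Sparsifiers).** An *$(\alpha,w)$-friendly cut sparsifier* of $G$ is a graph obtained from $G$ by deleting edges and contracting vertex sets, in which every $\alpha$-friendly cut of $G$ with at most $w$ edges survives. That is, no edge of such a cut is deleted, and no two vertices from its opposite sides are contracted together. The size of the sparsifier is its number of edges, counting parallel edges separately.

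For $\alpha=0.4$, the main sparsification theorem of [AKT22] gives size $O(n\sqrt w\log^4 n)$ by a Monte Carlo algorithm, whose analysis shows time $\tilde O(m)$. It also gives size $(n\sqrt w)^{1+o(1)}$ deterministically in time $m^{1+o(1)}$. The same paper proves an $\Omega(n\sqrt w)$ lower bound. Kenneth-Mordoch and Krauthgamer [KK25] extended the construction to general $\alpha$, with size $\tilde O(n\sqrt w/\alpha)$. They later used friendly sparsifiers for all-pairs minimum cut in the cut-query, streaming, and dynamic models [KK26].

**Removing the overhead.** These constructions all use expander decomposition. Better decompositions can lower the exponent of the logarithm, but a logarithmic overhead is inherent to that tool (see [BJS26]). We ask whether friendly cuts, like the cuts preserved by Nagamochi and Ibaraki, admit a sparsifier of optimal size that is computable in linear time.

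### 1.1 Optimal Friendly Cut Sparsifiers

Our main result answers this question positively. Running times are for the word RAM and for graphs without isolated vertices.

**Theorem 1.3 (Friendly Cut Sparsifiers).** *Given a simple graph $G$ with $n$ vertices and $m$ edges, an integer $w\ge1$, and $\alpha\in(0,1]$, one can compute an $(\alpha,w)$-friendly cut sparsifier of size*
$$O\big(n\cdot\min\{n,\ w,\ \sqrt w/\alpha\}\big)$$
*by either of the following:*

1. *a Las Vegas algorithm with expected running time $O(m)$;*
2. *a deterministic algorithm with running time $O(m+n\sqrt w\log n)$.*

*The sparsifier is obtained by contracting edges, and all hidden constants are absolute.*

In the first algorithm, correctness and the size bound hold in every execution. The second runs in linear time when $m\ge n\sqrt w\log n$. It never needs more than $O(m\log n)$ time, since there is nothing to do when $m\le n\sqrt w$.

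In place of expansion we use a weaker property, which concerns only small cuts.

**Definition 1.4 (Unbreakable Sets).** A vertex set $K$ is *$(q,w)$-unbreakable* in $G$ if every cut of $G$ with at most $w$ edges has a side that contains at most $q$ vertices of $K$.

**Theorem 1.5 (Unbreakable Partition).** *Within either time bound of Theorem 1.3, one can partition the vertices of a simple graph into $(O(\sqrt w),w)$-unbreakable sets so that $O(n\sqrt w)$ edges join different sets.*

The existence of this partition is easy. As long as a cut with at most $w$ edges leaves more than $\sqrt w$ vertices of some part on each side, split that part. There are at most $n/\sqrt w$ splits, and each costs at most $w$ edges. The difficulty is that every split asks for a small balanced cut, and we can afford neither a superconstant approximation factor nor superlinear time.

Our algorithms never search for cuts. They build edge-disjoint certificates that certain vertices lie on the same side, and they build so many that a cut with $w$ edges cannot invalidate all of them. The proofs are in Section 2.

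### 1.2 Application: Gomory-Hu Tree in Linear Time

A Gomory-Hu tree [GH61] is a weighted tree on the vertices of $G$ in which a lightest edge on the path from $s$ to $t$ gives a minimum $s,t$-cut of $G$ and its value. Friendly sparsifiers were introduced in order to construct this tree in $(m+n^{1.9})^{1+o(1)}$ time for simple graphs [AKT22].

That bound has since been improved to $m^{1+o(1)}$ [AKL+22, ALPS23], also deterministically [AKL+25]. Two recent preprints, a reduction to Max-Flow with polylogarithmic overhead [PY26] and a near-linear time Max-Flow algorithm [MF26], together give $\tilde O(m)$. For dense simple graphs we remove the remaining overhead.

**Theorem 1.6 (Gomory-Hu Tree).** *Constructing a Gomory-Hu tree of a simple graph reduces, in deterministic time $O(m+n^{1.5}\log n)$, to constructing one for a graph with at most $2n$ vertices, $O(n^{1.5})$ edges, and integer weights at most $n$. Consequently, the tree can be constructed*

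1. *deterministically in time $O(m)+n^{1.5+o(1)}$, using [AKL+25];*
2. *in expected time $O(m)+\tilde O(n^{1.5})$, using [PY26, MF26].*

The reduction applies the star transform of [KK26] to our partition. It appears in Section 3.

### 1.3 The Limits of Friendly Sparsification

The size in Theorem 1.3 is optimal in all three parameters. For constant $\alpha$ and $w\le n$ this was shown in [AKT22].

**Observation 1.7 (Optimality).** *For all $n\ge6$, $w\ge1$, and $0<\alpha\le0.4$, there is a simple graph on $n$ vertices for which every $(\alpha,w)$-friendly cut sparsifier has size $\Omega(n\min\{n,w,\sqrt w/\alpha\})$.*

*Proof.* Let $d=\lfloor\min\{n,w,\sqrt w/\alpha\}/8\rfloor$. We take as many disjoint copies of a gadget as fit, and pad with isolated vertices. If $d<5$, the gadget is two triangles joined by an edge. That edge forms a friendly cut, which gives the required $\Omega(n)$.

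Suppose $d\ge5$, and let $b=\lceil2\alpha d\rceil\le d$. Take a clique $A$ on $d+1$ vertices and divide it into $\lceil(d+1)/b\rceil$ sets of size at most $b$. Join each set completely to its own new clique on $b$ vertices. This gadget has at most $4d$ vertices.

Let $v\in A$, let $B$ be the new clique joined to $v$, and consider the cut $B\cup\{v\}$. Since $b\le\sqrt w/4+1$, it has at most $d+b(b-1)\le w$ edges. It is also $\alpha$-friendly:

- The vertex $v$ has $b\ge\alpha(d+b)$ neighbors on its side.
- A vertex of $B$ has $b$ neighbors on its side and fewer than $b$ across.
- Any other vertex of $A$ has at least $d-1\ge0.4(d+b)$ neighbors on its side.

No other vertex touches the cut. Hence all $\binom{d+1}{2}$ edges of $A$ must survive, in each of $\Omega(n/d)$ copies. ∎

### 1.4 Terminal Sparsification

The same partition improves the terminal sparsifier of [AKT22], which has $(n\sqrt w+|T|w)^{1+o(1)}$ edges and takes $m^{1+o(1)}$ time. The proof is in Section 4.

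**Theorem 1.8.** *Given a simple graph, an integer $w\ge1$, and a terminal set $T$, one can compute, within either time bound of Theorem 1.3, a contraction with $O(n\sqrt w+|T|w)$ edges. It preserves every cut with at most $w$ edges that is a minimum $s,t$-cut for some $s,t\in T$.*

### 1.5 Related Work

Contracting well-connected clusters after shaving off their loosely attached vertices goes back to Kawarabayashi and Thorup [KT19]. Our last step is the version of this idea used in [AKT22].

Unbreakable sets come from parameterized algorithms [CLP+14]. The fast constructions of unbreakable tree decompositions in [ALL+25, Kor25] take time exponential in the cut size. Li and Vaughn [LV26] obtain edge-unbreakable decompositions from tree cut sparsifiers. The strong clusters of Henzinger, Li, Rao, and Wang [HLRW24] are a related notion for near-minimum cuts. Buraczewski and Gawrychowski [BG26] use a partition into $\sqrt n$-edge-connected parts for Max-Flow with cut queries; such parts need not be unbreakable.

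Our randomized algorithm borrows star contraction from Apers et al. [AEG+22] and voting among random contractions from Ghaffari, Nowicki, and Thorup [GNT20]. Its sampling estimate is in the spirit of Karger, Klein, and Tarjan [KKT95]. Our deterministic algorithm combines nested partitions, as in [NI92], with a cancellation rule modeled on the Boyer–Moore majority vote [BM91].

## 2 Friendly Sparsification

This section proves Theorems 1.5 and 1.3. Section 2.2 reduces Theorem 1.5 to an approximate grouping of the edges. Sections 2.3 and 2.4 find such a grouping deterministically and with randomization, respectively. Section 2.5 derives the sparsifier.

### 2.1 Preliminaries

We may assume $w\le n^2$. A cut is *light* if it has at most $w$ edges. An edge is *crossing* for a partition if it joins different parts. We use two standard tools. The first iterates [NI92], as in Matula [Mat93].

**Lemma 2.1.** *Given a multigraph and an integer $k\ge1$, one can partition its nodes into connected classes, in deterministic linear time, so that no cut with at most $k$ edges splits a class. If there are $N$ classes, then at most $2kN$ edges are crossing.*

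*Proof.* The algorithm of [NI92] splits the edges in linear time into forests $F_1,F_2,\dots$, each a maximal forest among the edges not in earlier ones. The endpoints of an edge outside $F_1\cup\dots\cup F_k$ are joined by $k+1$ edge-disjoint paths. Contract all these edges and delete loops.

Perform this step as long as the number of edges exceeds $2k$ times the number of nodes. Each step at least halves the number of edges, so the total time is linear. ∎

The second is an explicit family of constant-degree expanders.

**Lemma 2.2** (see [CGL+20])**.** *There is a constant $\gamma>0$ such that, for every $r$, one can construct deterministically in $O(r)$ time a graph on $r$ nodes with maximum degree at most $9$, in which every set $X$ of at most $r/2$ nodes has at least $\gamma|X|$ outgoing edges.*

Throughout, let $c_0=\lceil288/\gamma\rceil$, where we may assume $\gamma\le1$.

### 2.2 Grouping the Edges

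**Definition 2.3 (Groupings).** A *grouping* is a family of disjoint edge sets, called *groups*. Suppose that each group is assigned a side of a cut. An edge in a group is *misplaced* if one of its endpoints is not on the side assigned to that group. A grouping has *error $W$* if every light cut admits an assignment with at most $W$ misplaced edges.

**Lemma 2.4.** *Suppose we are given a grouping of a simple graph with error $W$, where $W\ge1$ is an integer. Let $m_0$ be the number of edges that are ungrouped or belong to groups with fewer than $c_0W$ edges. Then in deterministic time $O(n+m)$ one can partition the vertices into $(2\sqrt W,w)$-unbreakable sets with at most $m_0+c_0n\sqrt W$ crossing edges.*

*Proof.* Discard the groups with fewer than $c_0W$ edges. A *dart* is a pair $(v,e)$, where $e$ is a grouped edge and $v$ is an endpoint of $e$. It belongs to the group of $e$. For each vertex, put the expander of Lemma 2.2 on its darts. Then identify all darts of each group into a single node. This gives a multigraph $H$ on the groups, with $O(m)$ edges.

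Fix a light cut and an assignment with at most $W$ misplaced edges. Call a dart $(v,e)$ *wrong* if $v$ is not on the side of its group. At most $2W$ darts are wrong. An edge of $H$ between groups on opposite sides joins two darts of the same vertex, one of which is wrong. So $H$ has at most $18W$ such edges.

Apply Lemma 2.1 to $H$ with $k=18W$, and merge the groups in each class. For every light cut, groups that are merged were assigned the same side, so the error is still $W$. From now on "group" means merged group. If there are $N$ groups, then at most $36WN$ edges of $H$ join different groups.

Let the *home* of a vertex be a group that contains the largest number of its darts, and call its other darts *stray*. Let $b$ be the total number of stray darts. A group other than the home of $v$ contains at most half of the darts of $v$. By expansion, at least $\gamma b/2$ edges of $H$ join different groups. Therefore
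$$b\le 72WN/\gamma\le c_0WN/4 .$$

It follows that at least $N/2$ groups have fewer than $c_0W/2$ stray darts. Each of them has at least $c_0W/2$ edges with no stray dart. Because the graph is simple, these edges have at least $\sqrt W$ distinct endpoints, and the group is the home of all of them. Thus $N\le2n/\sqrt W$ and $b\le c_0n\sqrt W/2$.

For each group $B$, form a part from the vertices that have home $B$ and at least $\sqrt W$ darts in $B$. All other vertices become singleton parts. A vertex in the part of $B$ that is not on the side of $B$ has at least $\sqrt W$ wrong darts. There are at most $2\sqrt W$ such vertices, which proves unbreakability.

Finally, a crossing edge is counted by $m_0$, or has a stray dart, or has a dart in the home of a vertex with fewer than $\sqrt W$ darts there. The total is at most $m_0+b+n\sqrt W\le m_0+c_0n\sqrt W$. Every step takes linear time. ∎

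To prove Theorem 1.5, it now suffices to find a grouping with error $O(w)$ and $m_0=O(n\sqrt w)$.

### 2.3 Deterministic Algorithm

Let $k=\lceil\sqrt w\rceil$ and $h=15k$. Orient the edges arbitrarily. Divide the outgoing edges of each vertex into *stars* of exactly $7k$ edges, leaving fewer than $7k$ edges unused. Each star has a center and, since the graph is simple, $7k$ distinct leaves.

The algorithm arranges the stars in a rooted tree, so that each depth of the tree defines a clustering of stars. We will show that every light cut is respected by one of these clusterings.

**The structure.** The tree initially consists of its root, at depth $0$, and its depth never exceeds $2hk$. For $1\le j\le2h$, *tier $j$* consists of the depths $(j-1)k+1,\dots,jk$. A node counts as its own ancestor.

Every vertex $x$ has a *position*, which is a node at some depth $r(x)k$, and a *stack* of $r(x)$ edges. Initially all positions are the root. Some stars will be *placed* at nodes. A vertex or a placed star is *under* a node $A$ if $A$ is an ancestor of its node. We maintain the following invariant.

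> **(I)** The $j$-th edge in the stack of $x$ belongs to a placed star and has $x$ as its leaf. That star is under the depth-$jk$ ancestor of the position of $x$.

To *pop* $x$ means to remove the top edge of its stack and move its position up $k$ levels. To *merge* two sibling nodes means to identify them, so that the new node has the children of both.

**Processing a star.** The stars are processed one at a time, in any order. For a star $\sigma$, do the following.

1. Scan the leaves in order of non-increasing depth of their positions, maintaining an initially empty queue $Q$. Let $x$ be the current leaf, and let $y$ be the first element of $Q$, if there is one.
   - If $Q$ is empty, or the position of $x$ is an ancestor of the position of $y$, append $x$ to $Q$.
   - Otherwise, neither position is an ancestor of the other. Merge the two siblings that $x$ and $y$ are respectively under. Pop both $x$ and $y$, and remove $y$ from $Q$.

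   At all times, the positions in $Q$ lie on one path to the root, deepest first.

2. If $|Q|<2k$, stop processing $\sigma$. Otherwise call the first $2k$ elements of $Q$ *anchors*, and let $P$ be the position of the last anchor.
   - If $P$ has depth $2hk$, place $\sigma$ at $P$ and call it *absorbed*.
   - Otherwise, attach a new path of $k$ nodes below $P$ and place $\sigma$ at its bottom. For each non-anchor $x\in Q$, move $x$ down $k$ levels toward $\sigma$, and push the edge of $\sigma$ at $x$ onto its stack.

The last move is possible because the position of each non-anchor is an ancestor of $P$. Merges, pops, and pushes all preserve (I).

**Claim 2.5.** *At most $30n$ stars are not absorbed. Hence at most $30kn$ nodes are created, and there are at most $30kn$ merges.*

*Proof.* Let $Z$ be the number of non-absorbed stars, $M$ the number of merges, and $U$ the number of pushes. At most $kZ$ nodes are created and each merge eliminates one, so $M\le kZ$. There are $2M$ pops and each stack holds at most $2h$ edges, so $U\le2M+2hn$.

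A non-absorbed star that causes $M_\sigma$ merges ends Step 1 with $|Q|=7k-2M_\sigma$. It therefore causes at least $5k-2M_\sigma$ pushes. Summing over these stars gives
$$5kZ\le U+2M\le4M+2hn\le4kZ+2hn .$$
Thus $Z\le2hn/k=30n$. ∎

Now fix a light cut. A star is *bad* if at least $k$ of its edges are in the cut, and *good* otherwise. An edge is *bad* if it is in the cut or belongs to a bad star. There are at most $7w$ bad edges.

**Claim 2.6.** *There is a depth $t\in\{1,\dots,hk\}$ such that, at all times and for every node $A$ at depth $t$, the centers of all good stars under $A$ are on the same side of the cut.*

*Proof.* Say that a merge *uses* four edges: the edges of the current star at $x$ and $y$, and the two popped edges. An edge used while its own star is processed is never pushed, and every edge is pushed at most once. So each edge is used by at most one merge.

Call a depth $t$, lying in tier $j$, *clean* if both of the following hold over the entire execution:

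- no merge at depth $t$ uses a bad edge;
- fewer than $k$ bad edges are pushed as the $j$-th edge of a stack.

The first condition fails for at most $7w$ depths. The second fails for at most $7w/k$ tiers, hence for at most $7w$ depths. Since $14w<15k^2=hk$, some depth $t\le hk$ is clean.

We prove the claim for this $t$ by induction on time. The stars under a node at depth $t$ change only through a merge at depth $t$ or the placement of a star.

Suppose nodes $A$ and $A'$ at depth $t$ are merged because of leaves $x$ and $y$. None of the four edges used is bad. By (I), the popped edges therefore belong to a good star under $A$ and a good star under $A'$. The four edges form a walk between the centers of these two stars, and none of them is in the cut. So the two centers are on the same side, and the claim is preserved.

Suppose a good star $\sigma$ is placed under a node $A$ at depth $t$. If $A$ is on the new path, then $\sigma$ is the only star under it. Otherwise $A$ is an ancestor of $P$. The depth of $P$ is a multiple of $k$, so it is at least $jk$. By (I), the $j$-th stack edge of each anchor belongs to an earlier star under $A$.

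Fewer than $k$ anchors have a bad $j$-th stack edge, and fewer than $k$ are joined to the center of $\sigma$ by a cut edge. One of the $2k$ anchors has neither defect. It shows that the center of $\sigma$ is on the same side as the center of an earlier good star under $A$. ∎

*Proof of Theorem 1.5 (deterministic algorithm).* By Claim 2.5, some depth $t^*\in\{hk+1,\dots,2hk\}$ of the final tree has at most $30kn/(hk)=2n/k$ nodes. For each of these nodes, form a group from the edges of all absorbed stars under it.

Given a light cut, Claim 2.6 shows that the good stars in a group have their centers on one side. Assign the group to that side, or arbitrarily if it has no good star. Only bad edges are then misplaced, so the error is $7w$. Counting unused edges, non-absorbed stars, and small groups, we get
$$m_0\le7kn+7k\cdot30n+7c_0w\cdot\frac{2n}{k}=O(n\sqrt w).$$
Lemma 2.4 gives the partition.

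For the running time, store each created path as an array. Maintain the merges by union-find with relabeling of the smaller set. A find takes $O(1)$ time, and all unions together take $O(kn\log n)$ time.

For each $j\le r(x)$, the vertex $x$ stores a pointer to a created path whose nodes, after merges, are its ancestors in tier $j$. A push copies the required pointer from the last anchor, or points to the new path. The pointers remain valid because merging siblings preserves the parent relation.

The ancestor of a position at any given depth can therefore be found in $O(1)$ time. Using counting sort, a star takes $O(k+h)=O(k)$ time apart from its merges. For each merge, we find the two siblings by binary search on the depth, in $O(\log n)$ time. One traversal of the final tree produces the groups. The total is $O(m+n\sqrt w\log n)$. ∎

### 2.4 Randomized Algorithm

The logarithmic factor above comes from maintaining nested clusterings online. We now build independent clusterings instead, each from its own random edges, and combine them by a vote. Randomness affects only how many edges get grouped.

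Let $a=1100$, and let $C\ge6a$ be a constant to be fixed later. In this subsection, set
$$h=\lceil C\sqrt w\rceil,\qquad \Delta=ah,\qquad W=21aw .$$

**Lemma 2.7.** *Let $F$ be a simple graph with $\nu$ vertices, maximum degree at most $\Delta$, and $\mu\ge\nu\Delta/3$ edges. In $O(\mu)$ time one can compute a random grouping of $F$ that always has error $W$. In expectation it has at most $\nu/h$ groups and at most $\mu/4$ ungrouped edges.*

*Proof.* We will repeatedly use $\nu h\le3\mu/a$. Give every vertex and every edge an independent uniform color from $\{1,\dots,h\}$. For each color $i$, perform the following *trial*.

1. A vertex $v$ is *covered* if it has a neighbor of color $i$. In that case, let $c_i(v)$ be the first such neighbor.
2. Form a multigraph $H_i$ on the vertices of color $i$. An edge $uv$ of color $i$ contributes the edge $c_i(u)c_i(v)$, provided that both $u$ and $v$ are covered and each is incident to at most $a^2$ edges of color $i$.
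3. Apply Lemma 2.1 to $H_i$ with $k=h$. Label each covered vertex $v$ with the class of $c_i(v)$.

Two vertices *agree* in a trial if both are covered and they have the same label. An edge is *weak* if its endpoints agree in fewer than $3h/4$ trials.

Next, independently of the colors, make each vertex a *leader* with probability $1/h$. Each vertex that is adjacent to a leader *follows* a uniformly random adjacent leader. It is *verified* if the edge to that leader is not weak. There is one group per leader. Every edge with a verified endpoint picks one such endpoint and joins the group of the leader it follows.

The trials take $O(\nu h+\mu)$ time in total. We test at most $\nu$ edges for weakness, in $O(h)$ time each. So the running time is $O(\mu)$, and the expected number of groups is at most $\nu/h$. The next two claims complete the proof.

**Claim 2.8.** *For every outcome of the random choices, the grouping has error $W$.*

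*Proof.* Fix a light cut. A vertex $v$ is *$i$-wrong* if it is covered in trial $i$ and the edge $vc_i(v)$ is in the cut. Each cut edge accounts for at most two pairs $(v,i)$ with $v$ being $i$-wrong, so there are at most $2w$ such pairs.

An edge of $H_i$ with ends on opposite sides comes from an edge of color $i$ that is in the cut or has an $i$-wrong endpoint. Summed over all trials, there are at most $w+2a^2w\le3a^2w$ such edges. Call trial $i$ *spoiled* if $H_i$ has more than $h$ of them. At most $3a^2w/h<h/10$ trials are spoiled. In any other trial, the cut splits no class.

Call a vertex *faulty* if it is $i$-wrong for at least $h/10$ colors $i$. There are at most $20w/h$ faulty vertices, and they touch at most $20aw$ edges.

Let $u$ and $v$ be verified, non-faulty followers of the same leader. They agree with each other in at least $h/2$ trials. Since $3h/10<h/2$, one of these trials $i$ is not spoiled and has neither $u$ nor $v$ being $i$-wrong. Then $u$, $c_i(u)$, $c_i(v)$, and $v$ are all on the same side.

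Assign each group to the common side of these followers, or arbitrarily if there are none. A misplaced edge is then in the cut or touches a faulty vertex. There are at most $w+20aw\le W$ of these. ∎

**Claim 2.9.** *The expected number of ungrouped edges is at most $\mu/4$.*

*Proof.* Fix a trial $i$. The expected total degree of its uncovered vertices is
$$\sum_v\deg(v)(1-1/h)^{\deg(v)}\le\nu h\le3\mu/a. \tag{1}$$

Condition on the vertex colors, and let $N$ be the number of vertices of color $i$. Let $H^*$ be the multigraph on these vertices that has an edge $c_i(u)c_i(v)$ for *every* edge $uv$ with covered endpoints. Let $\mathcal P$ be the family of partitions of its nodes into connected classes. Each such partition is determined by a forest of at most $N$ edges, so
$$|\mathcal P|\le\sum_{j\le N}\binom{\mu}{j}\le\Delta^{2N}(1+\Delta^{-2})^{\mu}.$$

For $\Pi\in\mathcal P$, let $x(\Pi)$ be the number of crossing edges of $H^*$, and let $y(\Pi)$ be the number of those that have color $i$. The variable $y(\Pi)$ is binomial with parameters $x(\Pi)$ and $1/h$. Hence $\mathbb E[e^{-y(\Pi)}]\le e^{-x(\Pi)/(2h)}$.

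The partition $\hat\Pi$ computed in the trial belongs to $\mathcal P$. By Jensen's inequality,
$$\mathbb E\Big[\frac{x(\hat\Pi)}{2h}-y(\hat\Pi)\Big]\le\ln\mathbb E\sum_{\Pi\in\mathcal P}e^{x(\Pi)/(2h)-y(\Pi)}\le\ln|\mathcal P|\le2N\ln\Delta+\frac{\mu}{\Delta^2}.$$

By Lemma 2.1, $y(\hat\Pi)$ is at most $2hN$ plus the number of edges of color $i$ excluded by the limit $a^2$ in Step 2. Given that an edge has color $i$, each of its endpoints has at most $\Delta/h=a$ other edges of that color in expectation. By Markov's inequality, the edge is excluded with probability at most $2/a$. Thus $\mathbb E[y(\hat\Pi)]\le2hN+2\mu/(ah)$.

Now remove the conditioning. Using $\mathbb E[N]=\nu/h$ and $\ln\Delta\le2\ln h\le h$, we obtain
$$\mathbb E[x(\hat\Pi)]\le4\nu h+\frac{4\mu}{a}+4\nu\ln\Delta+\frac{2h\mu}{\Delta^2}\le\frac{30\mu}{a}.$$
Together with (1), the expected number of edges whose endpoints do not agree in trial $i$ is at most $33\mu/a$. A weak edge fails to agree in more than $h/4$ trials, so the expected number of weak edges is at most $132\mu/a$.

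As in (1), the vertices with no adjacent leader have expected total degree at most $3\mu/a$. By symmetry, a vertex $v$ follows any particular neighbor with probability at most $1/\deg(v)$, independently of which edges are weak. So the expected total degree of vertices that follow a weak edge is at most twice the expected number of weak edges.

The unverified vertices therefore have expected total degree at most $267\mu/a<\mu/4$. Every ungrouped edge touches one of them. ∎

This completes the proof of Lemma 2.7. ∎

We apply the lemma in rounds. To keep the errors of different rounds from accumulating, each round keeps only groups whose misplaced edges can be charged to their own cut edges.

*Proof of Theorem 1.5 (randomized algorithm).* Let $D=\lceil4\sqrt W+2\sqrt{c_0w}\rceil$. While the number $\mu$ of remaining edges is at least $n\Delta$, perform the following round.

1. Split each vertex into as few copies as possible so that its remaining edges can be distributed with at most $\Delta$ per copy. The resulting graph $F$ is simple and has $\nu\le n+2\mu/\Delta\le3\mu/\Delta$ vertices.
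2. Apply Lemma 2.7 and then Lemma 2.4 to partition $F$ into $(2\sqrt W,w)$-unbreakable sets.
3. In the subgraph induced by each part, repeatedly delete vertices of degree less than $D$. If any edges are left, call them a *block*. Remove all blocks from the set of remaining edges.

The expected number of edges that remain after the round is at most
$$\frac{\mu}{4}+c_0W\frac{\nu}{h}+c_0\nu\sqrt W+\nu D .$$
Since $\sqrt w\le h/C$ and $\nu h\le3\mu/a$, the last three terms sum to $O(\mu/C)$, with a hidden constant that depends only on $a$ and $c_0$. Fix $C$ so that their sum is at most $\mu/4$.

Each round takes $O(\mu)$ time and at least halves the number of remaining edges in expectation. The expected total time is therefore $O(m)$.

We claim that the blocks of all rounds form a grouping of $G$ with error $2w$. Fix a light cut of $G$. In each round it induces a light cut of $F$, by putting every copy on the side of its original. Consider a block $B$ as a subgraph of its $F$. Assign it to a side that misses at most $2\sqrt W\le D/2$ of its vertices.

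A vertex of $B$ on the other side has degree at least $D$ in $B$. Because $F$ is simple, at most $D/2$ of these edges stay on its side, so at least half are in the cut. Each cut edge of $B$ has exactly one endpoint on that other side. Hence the number of misplaced edges of $B$ is at most twice the number of its cut edges. The blocks are edge-disjoint, so the total error is at most $2w$.

Every block has at least $D^2/2\ge c_0\cdot2w$ edges, and fewer than $n\Delta=O(n\sqrt w)$ edges are ungrouped. A final application of Lemma 2.4 gives the partition. ∎

### 2.5 Shaving and Contracting

Take the partition of Theorem 1.5, and let $q=O(\sqrt w)$ be its unbreakability parameter. Write $\operatorname{out}(v)$ for the number of crossing edges at $v$, so that $\sum_v\operatorname{out}(v)=O(n\sqrt w)$.

Given a light cut, choose for each part a side that contains at most $q$ of its vertices, and call these vertices the *minority* of the part. Since the graph is simple, we have the following.

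**Observation 2.10.** *A minority vertex $v$ has at most $\operatorname{out}(v)+q$ neighbors on its own side of the cut.*

*Proof of Theorem 1.3.* Shave every vertex $v$ with $\alpha\deg(v)\le\operatorname{out}(v)+q$. Contract every edge that joins two unshaved vertices of the same part.

By Observation 2.10, no unshaved vertex is in the minority for a light $\alpha$-friendly cut. All unshaved vertices of a part are therefore on one side, and the cut survives.

Every remaining edge is crossing or touches a shaved vertex. The shaved vertices have total degree at most $\sum_v(\operatorname{out}(v)+q)/\alpha=O(n\sqrt w/\alpha)$, which bounds the size.

If $w<\sqrt w/\alpha$, we instead contract the classes given by Lemma 2.1 with $k=w$, which leaves $O(nw)$ edges. The bound $O(n^2)$ holds for any contraction of a simple graph. ∎

## 3 The Gomory-Hu Tree Algorithm

We rely on three results for graphs with $M$ edges and polynomially bounded integer weights.

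- A Gomory-Hu tree can be constructed deterministically in $M^{1+o(1)}$ time [AKL+25].
- It can be constructed, by a deterministic reduction, in the time of one Max-Flow computation on $M$ edges times $\operatorname{polylog}M$ [PY26, Theorem 1.1].
- Max-Flow can be solved in expected time $\tilde O(M)$ [MF26, Corollary 5.1].

Both running times in Theorem 1.6 thus follow from the reduction, which we now prove.

*Proof of Theorem 1.6.* Apply the deterministic algorithm of Theorem 1.5 with $w=n$. Every minimum $s,t$-cut of a simple graph is then light. The *core* of a part consists of its vertices $v$ with $\deg(v)>2(\operatorname{out}(v)+q)$.

Obtain a weighted graph $H$ from $G=(V,E)$ by the star transform of [KK26]. For each nonempty core $K$, delete the edges inside $K$ and add a new vertex $z_K$. Join $z_K$ to each $v\in K$ by an edge of weight $\deg_{G[K]}(v)$, omitting edges of weight zero. The vertices outside the cores have total degree $O(n^{1.5})$, so $H$ has $O(n^{1.5})$ edges. It has the following two properties.

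**(a)** *Restricting a cut of $H$ to $V$ does not increase its value.* Each cut edge of $G[K]$ has an endpoint on the side opposite to $z_K$. The edge from that endpoint to $z_K$ pays for all its edges in $G[K]$.

**(b)** *Every minimum $s,t$-cut of $G$ extends to a cut of $H$ of the same value.* By Observation 2.10, a core vertex in the minority has more than half of its edges in the cut. It must be $s$ or $t$, since otherwise moving it would give a smaller $s,t$-cut. As $s$ and $t$ are on opposite sides, each core $K$ has at most one minority vertex. Put $z_K$ on the side opposite to the minority. Its edges then contribute exactly the number of cut edges in $G[K]$.

Hence, for all $s,t\in V$, the minimum $s,t$-cut values in $G$ and $H$ are equal, and every minimum $s,t$-cut of $H$ restricts to one of $G$.

Construct a Gomory-Hu tree of $H$. While some tree node contains no vertex of $V$, contract a heaviest tree edge incident to it. This does not change the cut defined by any surviving tree edge. It also preserves the minimum weight on the path between any two vertices of $V$, because a path through the contracted edge uses a second edge at that node, which is no heavier.

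These contractions take $O(n\log n)$ time in total, by scanning the tree edges in order of decreasing weight. In the end each node contains exactly one vertex of $V$, and by (a) and (b) the result is a Gomory-Hu tree of $G$. ∎

## 4 Terminal Sparsification

*Proof of Theorem 1.8.* Use the partition and notation of Section 2.5. Shave a non-terminal $v$ if $\deg(v)\le2(\operatorname{out}(v)+q)$, and shave a terminal $v$ if $\deg(v)\le\operatorname{out}(v)+q+w$. Contract the unshaved vertices of each part. The number of remaining edges is $O(n\sqrt w+|T|w)$.

Consider a light minimum $s,t$-cut with $s,t\in T$. By Observation 2.10, an unshaved terminal in the minority would have more than $w$ edges in the cut. An unshaved non-terminal in the minority would have more than half of its edges in the cut, so moving it would give a smaller $s,t$-cut. Both cases are impossible, and so the cut survives. ∎

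## 5 Conclusions

For $\alpha\le0.4$, friendly cut sparsifiers of simple graphs have worst-case size $\Theta(n\min\{n,w,\sqrt w/\alpha\})$, and this size can be achieved without error in expected linear time.

Two questions remain open. First, our deterministic bound is linear only when $m=\Omega(n\sqrt w\log n)$, and we do not know whether deterministic $O(m)$ time is possible for every $w$. The logarithm comes from locating and performing the merges in Section 2.3. Second, our Gomory-Hu tree bound is linear only when $m$ exceeds $n^{1.5}$ by a polylogarithmic factor. Reaching sparser graphs would require a linear-time algorithm even for a single minimum $s,t$-cut in that range.
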